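\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bn}{\mathbb{B}_n}
\newcommand{\sn}{\mathbb{S}_n}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\intd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\bzeta}{\bar{\zeta}}
\newcommand{\bareta}{\bar{\eta}}
\newcommand{\Tt}{T^{(t)}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{The Trace Formula of Semicommutators via Complex Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Wang and Zheng computed the trace of a semicommutator of Toeplitz operators on the weighted Bergman spaces of the unit ball in $\CC^n$. We give a short proof of their theorem by applying one Green's formula for the disk on every complex line. The proof also lowers the bound on the weight from $t>2n-3$ to $t>\max\{-1,n-3\}$ and removes two hypotheses on the symbols.
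\end{abstract}

\section{Introduction}

A starting point for the study of traces of Toeplitz operators is the Helton--Howe formula \cite{HH}. For smooth symbols on the closed unit disk, it reads
\[
\Tr[T_f,T_g]=\frac{1}{2\pi i}\int_{\dd}\intd f\wedge\intd g .
\]
The semicommutator $T_fT_g-T_{fg}$ carries finer information. It determines the commutator, it is the negative of a product of Hankel operators, and it enters the Connes--Chern character of the Toeplitz extension \cite{TWZ2}. On the disk, its trace was studied through a double integral against the squared modulus of the Bergman kernel by Nest and Radulescu \cite{NR}. Tang, Wang and Zheng \cite{TWZ} split the trace into a local term and an explicit remainder. To state their results, let $\Tt_f$ be the Toeplitz operator on the Bergman space with weight $(1-|z|^2)^t$, let $|\varphi_z(w)|$ be the pseudo-hyperbolic distance, and put
\[
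F(s,x)=x\ln\frac{x}{s}+(1-x)\ln\frac{1-x}{1-s}.
\]

\begin{thm}[{\cite[Theorem 1.1]{TWZ}}]\label{thm:disk}
For $t>-1$ and $f,g\in\mathscr{C}^2(\overline{\dd})$, the operator $\Tt_f\Tt_g-\Tt_{fg}$ is of trace class, and
\[
\Tr\big(\Tt_f\Tt_g-\Tt_{fg}\big)=\frac{1}{2\pi i}\int_{\dd}\partial f\wedge\bp g+\int_{\dd^2}\varrho_t(|\varphi_z(w)|^2)\Delta f(z)\Delta g(w)\,\intd m(z,w),
\]
where $\varrho_t(s)=\frac{t+1}{16\pi^2}\int_s^1F(s,x)x^{-1}(1-x)^t\,\intd x>0$ for $0<s<1$. The last term of the trace formula tends to $0$ as $t\to\infty$.
\end{thm}

On the unit ball $\bn\subset\CC^n$ the symbols must satisfy a joint decay condition. For $v\in\CC^n$ write
\[
\la\partial_zf,\bar v\ra=\sum_j\partial_jf(z)v_j,\qquad
\la\bp_wg,v\ra=\sum_j\bp_jg(w)\bar v_j,\qquad
L_zf(v)=\sum_{j,k}\partial_j\bp_kf(z)v_j\bar v_k .
\]
Following \cite{TWZ}, {\bf Condition 1} means that $f,g\in\mathscr{C}^1(\overline{\bn})$ and that, for some $C,\epsilon>0$,
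\begin{equation}\label{eq:c1}
\big|\la\partial_zf,\overline{z-w}\ra\la\bp_wg,z-w\ra\big|\le C|\varphi_z(w)|^2|1-\la z,w\ra|^{n+\epsilon},\qquad z,w\in\bn .
\end{equation}
{\bf Condition 2$'$} means that, in addition, $f,g\in\mathscr{C}^2(\overline{\bn})$ and
\begin{equation}\label{eq:c2}
\big|L_zf(z-w)L_wg(z-w)\big|\le C|\varphi_z(w)|^4|1-\la z,w\ra|^{n+\epsilon},\qquad z,w\in\bn .
\end{equation}
Set $\Omega=\partial f\wedge\bp g\wedge\big[\partial\bp\log(1-|z|^2)\big]^{n-1}$.

\begin{thm}\label{thm:ball}
Let $n\ge1$ and $t>\max\{-1,n-3\}$. Under Condition 1, the operator $\Tt_f\Tt_g-\Tt_{fg}$ is of trace class. Under Condition 2$'$,
\begin{equation}\label{eq:main}
\Tr\big(\Tt_f\Tt_g-\Tt_{fg}\big)=a_{n,t}\int_{\bn}\Omega+\int_{\bn^2}\rho_{n,t}(|\varphi_z(w)|^2)\frac{L_zf(z-w)L_wg(z-w)}{|1-\la z,w\ra|^{2n+2}}\,\intd m(z,w).
\end{equation}
Both integrals converge absolutely, and the coefficients are
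\begin{align}
a_{n,t}&=\frac{-\int_0^1(1-s)^{n-1}s^t\ln s\,\intd s}{n(2\pi i)^nB(n,t+1)^2},\label{eq:a}\\
\rho_{n,t}(s)&=s^{-n-1}\sum_{k=1}^n\frac{(n-1)!\,\Gamma(n+t+1)^2}{(n-k)!\,\Gamma(t+1+k)\Gamma(t+1)\pi^{2n}}\int_s^1F(s,x)x^{n-k-1}(1-x)^{t+k-1}\,\intd x .\label{eq:rho}
\end{align}
Furthermore, $\rho_{n,t}>0$ on $(0,1)$, and under Condition 2$'$,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{1-n}\,\Tr\big(\Tt_f\Tt_g-\Tt_{fg}\big)=\frac{1}{(n-1)!(2\pi i)^n}\int_{\bn}\Omega .
\end{equation}
\end{thm}

\begin{rem}
The main theorem of Tang, Wang and Zheng \cite[Theorem 1.2]{TWZ} reaches the same conclusions for $t>2n-3$. Its Condition 2 consists of Condition 2$'$ and two more inequalities, which bound the products of a first derivative of one symbol with the Levi form of the other. Thus Theorem \ref{thm:ball} contains their theorem. We do not claim that the bound $n-3$ is sharp.
\end{rem}

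Our proof starts from the observation that \eqref{eq:c1}, \eqref{eq:c2} and the last term of \eqref{eq:main} differentiate the symbols only along the complex line through $z$ and $w$. We therefore integrate over each line first. There everything follows from one identity on $\dd\times\dd$, proved in Section \ref{sec:parts}. In Section \ref{sec:higher} we use this identity twice. The first use writes the semicommutator as an integral of rank-one idempotents, which gives trace class membership and the trace together. The second use gives \eqref{eq:main}. Theorem \ref{thm:disk} is deduced in Section \ref{sec:app}.

We close by comparing this with \cite{TWZ}, which contains the only earlier proof known to us. The plan of integrating by parts in both variables, taking the trace, and integrating by parts again is theirs. So is the kernel in our Lemma \ref{lem:rankone} (see \cite[Lemma 5.1]{TWZ}). Our Lemma \ref{lem:green} is a form of the two halves of \cite[Lemma 3.3]{TWZ} applied in succession, and the computations in Lemmas \ref{lem:FR} and \ref{lem:J}(3) also occur in their paper. What we add is the reduction to lines and the use of rank-one operators. The first replaces their Bochner--Martinelli type formula and the multi-index integration formulas built on it, which are related to those of Charpentier \cite{Ch}. The second replaces a factorization through another Bergman space, Schur's test, and the Berezin transform formula for the trace. Both tools are classical. In particular, Lemmas \ref{lem:BP} and \ref{lem:crofton} are formulas of Blaschke--Petkantschin and Crofton type (see \cite{Sa,Rub}, and \cite{AGS} for complex space forms). We prove the cases we need, and no result of \cite{TWZ} is assumed.

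\section{Preliminaries}

Let $m$ denote Lebesgue measure on any complex Euclidean space (unit mass in dimension zero), and let $\sigma$ be surface measure on $\sn=\partial\bn$. For $t>-1$ put
\[
\intd\lambda_t=c_t(1-|z|^2)^t\,\intd m,\qquad c_t=\frac{(n-1)!}{\pi^nB(n,t+1)}=\frac{\Gamma(n+t+1)}{\pi^n\Gamma(t+1)} .
\]
The holomorphic functions in $L^2(\lambda_t)$ form the space $L^2_{a,t}(\bn)$, in which the polynomials are dense. Its reproducing kernel is $K_w(z)=(1-\la z,w\ra)^{-n-1-t}$, the orthogonal projection onto it is $Ph(z)=\int h(w)K_w(z)\,\intd\lambda_t(w)$, and $\Tt_fh=P(fh)$; see \cite[Chapter 2]{Zhu}. The trace class is denoted by $\mathcal S^1$, and $A\lesssim B$ means that $A$ is at most a constant times $B$.

Let $\varphi_z$ be the involutive automorphism of $\bn$ exchanging $0$ and $z$. In an integral over pairs of points, $s$ always stands for $s(z,w)=|\varphi_z(w)|^2$. By \cite[Theorems 2.2.2 and 2.2.6]{Rud},
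\begin{equation}\label{eq:mobius}
1-s=\frac{(1-|z|^2)(1-|w|^2)}{|1-\la z,w\ra|^2},\qquad 1-\la z,\varphi_z(u)\ra=\frac{1-|z|^2}{1-\la z,u\ra},
\end{equation}
and the real Jacobian of $\varphi_z$ at $w$ is $(1-|z|^2)^{n+1}|1-\la z,w\ra|^{-2n-2}$. We also use the Forelli--Rudin estimate \cite[Proposition 1.4.10]{Rud}: for each $\epsilon>0$,
\begin{equation}\label{eq:FR}
\int_{\bn}\frac{(1-|z|^2)^{\epsilon-1}}{|1-\la z,u\ra|^{n+\epsilon}}\,\intd m(z)\lesssim\ln\frac{2}{1-|u|^2},\qquad u\in\bn .
\end{equation}

Our double integrals will be taken against the measure
\[
\intd\Lambda(z,w)=\frac{\intd m(z,w)}{s^{n-1}|1-\la z,w\ra|^{2n+2}}
\]
on $\bn^2$. The diagonal is a null set and is ignored. One estimate controls all of these integrals.

\begin{lem}\label{lem:FR}
For $\epsilon>0$ and measurable $\psi\ge0$ on $(0,1)$,
\[
\int_{\bn^2}\psi(s)|1-\la z,w\ra|^{n+\epsilon}\,\intd\Lambda\le C_{n,\epsilon}\int_0^1\psi(s)\ln\frac{2}{1-s}\,\intd s .
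\]
\end{lem}

\begin{proof}
The substitution $w=\varphi_z(u)$ turns the left side into
\[
\int_{\bn}\frac{\psi(|u|^2)}{|u|^{2n-2}}\int_{\bn}\frac{(1-|z|^2)^{\epsilon-1}}{|1-\la z,u\ra|^{n+\epsilon}}\,\intd m(z)\,\intd m(u).
\]
Apply \eqref{eq:FR} and use polar coordinates in $u$.
\end{proof}

\begin{defn}
A continuous function $\psi>0$ on $(0,1)$ has \emph{order} $b>-1$ if $\psi(s)\lesssim(1-s)^b\ln\frac2s$. For such $\psi$ put
\[
\Psi(x)=\int_x^1\psi(y)\,\intd y,\qquad J\psi(s)=\int_s^1\frac{\Psi(x)}{x(1-x)}\,\intd x,\qquad \|\psi\|_1=\Psi(0).
\]
\end{defn}

\begin{lem}\label{lem:J}
Let $\psi$ have order $b>-1$.
\begin{itemize}
\item[(1)] $\Psi(s)\lesssim(1-s)^{b+1}$, and $J\psi$ has order $b+1$.
\item[(2)] If $\omega\ge0$ is nondecreasing, then $\int_0^1J\psi(s)\omega(s)\,\intd s\le\int_0^1\psi(y)\omega(y)\ln\frac1{1-y}\,\intd y$. Equality holds for $\omega=1$.
\item[(3)] $J^2\psi(s)=\int_s^1F(s,x)\frac{\Psi(x)}{x(1-x)}\,\intd x$.
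\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows by integrating the bound on $\psi$. For (2), Fubini's theorem gives
\[
\int_0^1J\psi(s)\omega(s)\,\intd s=\int_0^1\psi(y)\int_0^y\frac{1}{x(1-x)}\int_0^x\omega(s)\,\intd s\,\intd x\,\intd y ,
\]
and $\omega(s)\le\omega(y)$ in the innermost integral. For (3), use Fubini's theorem with the identities
\[
\int_y^1J\psi(s)\,\intd s=\int_y^1(x-y)\frac{\Psi(x)}{x(1-x)}\,\intd x,\qquad \int_s^x\frac{x-y}{y(1-y)}\,\intd y=F(s,x).\qedhere
\]
\end{proof}

\section{Integration by Parts}\label{sec:parts}

In this section $\zeta,\eta\in\dd$, so that $s=|\zeta-\eta|^2/|1-\zeta\bareta|^2$.

\begin{lem}\label{lem:green}
Let $\psi$ have order $b>-1$, and let $\gamma>-1$. Let $u(\zeta,\eta)$ be a finite sum of functions $(1-\bzeta\eta)^\gamma p(\zeta)q(\eta)$ with $p,q\in\mathscr{C}^1(\overline{\dd})$. Then
\begin{equation}\label{eq:green}
\int_{\dd^2}\frac{\psi(s)\,u}{(1-\zeta\bareta)^2}\,\intd m=\pi\|\psi\|_1\int_{\dd}u(\eta,\eta)\,\intd m(\eta)-\int_{\dd^2}J\psi(s)\,\bp_\eta\partial_\zeta u\,\intd m .
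\end{equation}
\end{lem}

\begin{proof}
Off the diagonal,
\[
\partial_\zeta\ln s=\frac{1-|\eta|^2}{(\zeta-\eta)(1-\zeta\bareta)},\qquad
\bp_\eta\ln s=-\frac{1-|\zeta|^2}{(\bzeta-\bareta)(1-\zeta\bareta)} .
\]
Put $N=\bp_\eta[J\psi(s)]$. Using \eqref{eq:mobius} we find
\[
N=-\frac{\Psi(s)}{1-s}\,\bp_\eta\ln s=\Psi(s)\,\frac{1-\bzeta\eta}{(1-|\eta|^2)(\bzeta-\bareta)},
\qquad\text{and hence}\qquad
\partial_\zeta N=-\frac{\psi(s)}{(1-\zeta\bareta)^2}.
\]

Since $\partial_\zeta$ and $\bp_\eta$ annihilate $(1-\bzeta\eta)^\gamma$, the functions $u$, $\partial_\zeta u$ and $\bp_\eta\partial_\zeta u$ are $O(|1-\zeta\bareta|^\gamma)$. Also $|\bp_\eta\ln s|\le2/|\zeta-\eta|=2s^{-1/2}|1-\zeta\bareta|^{-1}$. By Lemma \ref{lem:J}(1), each of $u\,\partial_\zeta N$, $N\partial_\zeta u$ and $J\psi(s)\bp_\eta\partial_\zeta u$ is therefore
\[
O\big(s^{-1/2}(1-s)^b|1-\zeta\bareta|^{\gamma-2}\big).
\]
This bound is integrable in either variable when the other is fixed. It is integrable on $\dd^2$ by Lemma \ref{lem:FR} with $n=1$ and $\epsilon=\gamma+1$.

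Fix $\eta$. Then $N\to0$ as $|\zeta|\to1$, and $(\bzeta-\bareta)N\to\|\psi\|_1$ as $\zeta\to\eta$. Stokes' theorem on $\{|\zeta|<1-\delta,\ |\zeta-\eta|>\delta\}$, with $\delta\to0$, gives $\int_{\dd}\partial_\zeta(Nu)\,\intd m(\zeta)=-\pi\|\psi\|_1u(\eta,\eta)$. That is,
\[
\int_{\dd}\frac{\psi(s)\,u}{(1-\zeta\bareta)^2}\,\intd m(\zeta)=\pi\|\psi\|_1\,u(\eta,\eta)+\int_{\dd}N\,\partial_\zeta u\,\intd m(\zeta).
\]
Now fix $\zeta$. Then $J\psi(s)\to0$ as $|\eta|\to1$, and the singularity of $J\psi(s)$ at $\eta=\zeta$ is only logarithmic. So Stokes' theorem produces no boundary term:
\[
\int_{\dd}N\,\partial_\zeta u\,\intd m(\eta)=-\int_{\dd}J\psi(s)\,\bp_\eta\partial_\zeta u\,\intd m(\eta).
\]
Integrating each identity in the remaining variable gives \eqref{eq:green}.
\end{proof}

\section{The Higher Dimensions}\label{sec:higher}

We parametrize the complex lines that meet the ball. Let $\LL$ be the set of pairs $\ell=(\xi,a)$ with $\xi\in\sn$ and $a\in\xi^\perp\cap\bn$, and put
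\[
r=\sqrt{1-|a|^2},\qquad \ell(\zeta)=a+r\zeta\xi,\qquad f_\ell(\zeta)=f(\ell(\zeta)),\qquad \intd\mu(\ell)=\frac{\intd m(a)\,\intd\sigma(\xi)}{2\pi r^{2n+2}} .
\]
The map $\zeta\mapsto\ell(\zeta)$ takes $\dd$ onto a slice of $\bn$. For $z=\ell(\zeta)$ and $w=\ell(\eta)$ we have
\begin{equation}\label{eq:line}
1-\la z,w\ra=r^2(1-\zeta\bareta),\qquad\text{and so, by \eqref{eq:mobius},}\qquad s(z,w)=s(\zeta,\eta).
\end{equation}

\begin{lem}\label{lem:BP}
If $U$ is nonnegative and measurable, or is $\Lambda$-integrable, then
\[
\int_{\bn^2}U\,\intd\Lambda=\int_{\LL}\int_{\dd^2}\frac{U(\ell(\zeta),\ell(\eta))}{|1-\zeta\bareta|^4}\,\intd m(\zeta,\eta)\,\intd\mu(\ell).
\]
\end{lem}

\begin{proof}
Write $z=w+\tau\xi$ with $\tau\in\CC$ and $\xi\in\sn$. By polar coordinates, integration against $\intd m(z)$ is integration against $\frac1{2\pi}|\tau|^{2n-2}\intd m(\tau)\intd\sigma(\xi)$. For fixed $\xi$, write $w=a+r\eta\xi$ with $a\perp\xi$, and $\tau=r(\zeta-\eta)$. Then $\intd m(z,w)$ becomes
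\[
\frac{1}{2\pi}\,r^{2n+2}|\zeta-\eta|^{2n-2}\,\intd m(\zeta,\eta)\,\intd m(a)\,\intd\sigma(\xi).
\]
It remains to divide by $s^{n-1}|1-\la z,w\ra|^{2n+2}=r^{4n+4}|\zeta-\eta|^{2n-2}|1-\zeta\bareta|^4$.
\end{proof}

The symbols will enter through the functions
\[
M_1=\frac{1-\la z,w\ra}{1-\la w,z\ra}\cdot\frac{\la\partial_zf,\overline{z-w}\ra\la\bp_wg,z-w\ra}{s},\qquad
M_2=\frac{L_zf(z-w)L_wg(z-w)}{s^2}.
\]
Inequalities \eqref{eq:c1} and \eqref{eq:c2} say exactly that $|M_j|\le C|1-\la z,w\ra|^{n+\epsilon}$ for $j=1$ and $j=2$. On a line, \eqref{eq:line} and the chain rule give
\begin{equation}\label{eq:M}
M_1=(1-\zeta\bareta)^2\,\partial f_\ell(\zeta)\,\bp g_\ell(\eta),\qquad
M_2=|1-\zeta\bareta|^4\,\partial\bp f_\ell(\zeta)\,\partial\bp g_\ell(\eta).
\end{equation}
Here, for functions on $\dd$, $\partial$ and $\bp$ denote the scalar Wirtinger derivatives. The weight will enter through
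\[
\psi_0(s)=s^{n-1}(1-s)^t,\qquad\psi_1=J\psi_0,\qquad\psi_2=J\psi_1,
\]
which have orders $t$, $t+1$ and $t+2$. Finally, define rank-one operators on $L^2_{a,t}(\bn)$ by
\[
\Pi_{z,w}h=\frac{h(w)}{K_z(w)}K_z .
\]
They depend continuously on $(z,w)$ in the trace norm, and
\[
\Tr\,\Pi_{z,w}=1,\qquad \|\Pi_{z,w}\|_{\mathcal S^1}=\frac{\|K_z\|\|K_w\|}{|K_z(w)|}=(1-s)^{-(n+1+t)/2}.
\]

\begin{lem}\label{lem:rankone}
Let $t>\max\{-1,n-3\}$ and assume Condition 1. Then
\begin{equation}\label{eq:rankone}
\Tt_f\Tt_g-\Tt_{fg}=-c_t^2\int_{\bn^2}\psi_1(s)M_1(z,w)\,\Pi_{z,w}\,\intd\Lambda ,
\end{equation}
where the right side converges as a Bochner integral in $\mathcal S^1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:FR},
\[
\int_{\bn^2}\psi_1(s)|M_1|\,\|\Pi_{z,w}\|_{\mathcal S^1}\,\intd\Lambda\lesssim\int_0^1(1-s)^{(t+1-n)/2}\ln\frac2s\,\ln\frac{2}{1-s}\,\intd s ,
\]
which is finite because $t>n-3$. It now suffices to test \eqref{eq:rankone} on polynomials $h,k$.

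We have $\la\Pi_{z,w}h,k\ra=h(w)\overline{k(z)}/K_z(w)$, and \eqref{eq:mobius} gives $|K_w(z)|^2\intd\lambda_t(z)\intd\lambda_t(w)=c_t^2\psi_0(s)\,\intd\Lambda$. Hence
\begin{align*}
\big\la(\Tt_f\Tt_g-\Tt_{fg})h,k\big\ra
&=\int_{\bn^2}\big(f(z)-f(w)\big)g(w)h(w)\overline{k(z)}K_w(z)\,\intd\lambda_t(w)\,\intd\lambda_t(z)\\
&=c_t^2\int_{\bn^2}\psi_0(s)\big(f(z)-f(w)\big)g(w)\la\Pi_{z,w}h,k\ra\,\intd\Lambda .
\end{align*}
The last integral converges absolutely by Lemma \ref{lem:FR} with $\epsilon=t+1$. On a line $\ell$,
\[
\la\Pi_{z,w}h,k\ra=(1-\bzeta\eta)^2H,\qquad H=r^{2(n+1+t)}(1-\bzeta\eta)^{n-1+t}h_\ell(\eta)\overline{k_\ell(\zeta)} .
\]
The function $u=\big(f_\ell(\zeta)-f_\ell(\eta)\big)g_\ell(\eta)H$ vanishes on the diagonal, and $\partial_\zeta H=\bp_\eta H=0$. So Lemma \ref{lem:green} with $\gamma=n-1+t$, followed by \eqref{eq:M}, gives
\[
\int_{\dd^2}\frac{\psi_0(s)\,u}{(1-\zeta\bareta)^2}\,\intd m
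=-\int_{\dd^2}\psi_1(s)\,\partial f_\ell(\zeta)\,\bp g_\ell(\eta)\,H\,\intd m
=-\int_{\dd^2}\frac{\psi_1(s)M_1\la\Pi_{z,w}h,k\ra}{|1-\zeta\bareta|^4}\,\intd m .
\]
Integrate against $c_t^2\,\intd\mu(\ell)$ and apply Lemma \ref{lem:BP} to both ends.
\end{proof}

The next lemma identifies the local term of the trace formula.

\begin{lem}\label{lem:crofton}
Under Condition 1, both of the following integrals converge absolutely, and
\[
\int_{\LL}\int_{\dd}\partial f_\ell\,\bp g_\ell\,\intd m\,\intd\mu(\ell)=-\frac{\pi^{n-1}}{n!\,(n-1)!\,(2i)^n}\int_{\bn}\Omega .
\]
\end{lem}

\begin{proof}
Letting $\eta\to\zeta$ in \eqref{eq:M} gives $|\partial f_\ell(\zeta)\bp g_\ell(\zeta)|\le Cr^{2n+2\epsilon}(1-|\zeta|^2)^{n-2+\epsilon}$. This is integrable on $\LL\times\dd$, since $n-2+\epsilon>-1$ and $\int(1-|a|^2)^{\epsilon-1}\intd m(a)<\infty$.

For fixed $\xi$ substitute $z=a+r\zeta\xi$. Then $\intd m(z)=r^2\,\intd m(\zeta)\,\intd m(a)$ and $r^2=Q_z(\xi)$, where $Q_z(v)=(1-|z|^2)|v|^2+|\la v,z\ra|^2$. By Fubini's theorem the left side equals the absolutely convergent integral $\int_{\bn}D\,\intd m$, where
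\[
D(z)=\frac1{2\pi}\int_{\sn}\frac{\la\partial_zf,\bar\xi\ra\la\bp_zg,\xi\ra}{Q_z(\xi)^{n+1}}\,\intd\sigma(\xi)
=\frac{1}{\pi\,n!}\int_{\CC^n}\la\partial_zf,\bar v\ra\la\bp_zg,v\ra e^{-Q_z(v)}\,\intd m(v).
\]
The second equality follows from polar coordinates. Given $z$, choose unitary coordinates in which $z=(z_1,0,\dots,0)$. Then $Q_z(v)=\sum q_j|v_j|^2$ with $q_1=1$ and $q_2=\dots=q_n=1-|z|^2$. The Gaussian integral is therefore
\[
D(z)=\frac{\pi^{n-1}}{n!}E,\qquad E=(1-|z|^2)^{1-n}\sum_{j=1}^n\frac{\partial_jf(z)\,\bp_jg(z)}{q_j}.
\]
At the same point, $\partial\bp\log(1-|z|^2)=-(1-|z|^2)^{-2}\sum q_j\,\intd z_j\wedge\intd\bar z_j$. Thus
\[
\Omega=(-1)^{n-1}(n-1)!\,E\bigwedge_{j=1}^n(\intd z_j\wedge\intd\bar z_j)=-(2i)^n(n-1)!\,E\,\intd m ,
\]
and comparison with $D$ proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ball}}]
Lemma \ref{lem:rankone} gives trace class membership. Taking the trace under the integral sign in \eqref{eq:rankone}, and using Lemma \ref{lem:BP} and \eqref{eq:M}, we obtain
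\[
\Tr\big(\Tt_f\Tt_g-\Tt_{fg}\big)=-c_t^2\int_{\bn^2}\psi_1(s)M_1\,\intd\Lambda
=-c_t^2\int_{\LL}\int_{\dd^2}\frac{\psi_1(s)\,\partial f_\ell(\zeta)\,\bp g_\ell(\eta)}{(1-\eta\bzeta)^2}\,\intd m\,\intd\mu(\ell).
\]
Assume Condition 2$'$. By Lemma \ref{lem:green}, with $\gamma=0$ and the roles of $\zeta$ and $\eta$ exchanged, the inner integral equals
\[
\pi\|\psi_1\|_1\int_{\dd}\partial f_\ell\,\bp g_\ell\,\intd m-\int_{\dd^2}\psi_2(s)\,\partial\bp f_\ell(\zeta)\,\partial\bp g_\ell(\eta)\,\intd m .
\]
Integrate over $\LL$. The first term is evaluated by Lemma \ref{lem:crofton}. The second is evaluated by \eqref{eq:M} and Lemma \ref{lem:BP}, since $\psi_2(s)M_2$ is $\Lambda$-integrable by Lemma \ref{lem:FR}. The result is
\begin{equation}\label{eq:final}
\Tr\big(\Tt_f\Tt_g-\Tt_{fg}\big)=\frac{\|\psi_1\|_1}{n(2\pi i)^nB(n,t+1)^2}\int_{\bn}\Omega+c_t^2\int_{\bn^2}\psi_2(s)M_2\,\intd\Lambda .
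\end{equation}

We now read off the coefficients. By Lemma \ref{lem:J}(2),
\begin{equation}\label{eq:norm}
\|\psi_1\|_1=\int_0^1y^{n-1}(1-y)^t\ln\frac1{1-y}\,\intd y ,
\end{equation}
so the first coefficient in \eqref{eq:final} is \eqref{eq:a}. The last term of \eqref{eq:final} is the last term of \eqref{eq:main} with $\rho_{n,t}(s)=c_t^2s^{-n-1}\psi_2(s)$, and this function is positive. Repeated integration by parts gives
\[
\int_x^1\psi_0(y)\,\intd y=\sum_{k=1}^n\frac{(n-1)!\,\Gamma(t+1)}{(n-k)!\,\Gamma(t+1+k)}x^{n-k}(1-x)^{t+k},
\]
so Lemma \ref{lem:J}(3) yields \eqref{eq:rho}.

For the limit, let $t>2$. We use $y\le\ln\frac1{1-y}\le\frac{y}{1-y}$, together with $B(j,t+c)\sim(j-1)!\,t^{-j}$ for fixed $j$ and $c$. By \eqref{eq:norm}, $B(n+1,t+1)\le\|\psi_1\|_1\le B(n+1,t)$. Hence
\[
t^{1-n}a_{n,t}\longrightarrow\frac{1}{(n-1)!(2\pi i)^n}.
\]
By Lemma \ref{lem:FR} and two applications of Lemma \ref{lem:J}(2), with a constant independent of $t$,
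\[
\int_{\bn^2}\psi_2(s)|M_2|\,\intd\Lambda\lesssim\int_0^1\psi_0(y)\Big(\ln\frac1{1-y}\Big)^2\ln\frac{2}{1-y}\,\intd y\le B(n+2,t-2)=O(t^{-n-2}).
\]
Since $c_t^2=O(t^{2n})$, the last term of \eqref{eq:final} is $O(t^{n-2})$, and \eqref{eq:limit} follows.
\end{proof}

\section{Applications}\label{sec:app}

The formula on the disk is the case $n=1$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:disk}}]
For $n=1$ we have $M_1=(1-z\bar w)^2\partial f(z)\bp g(w)$ and $M_2=\frac1{16}|1-z\bar w|^4\Delta f(z)\Delta g(w)$. Both are $O(|1-z\bar w|^2)$, so Condition 2$'$ holds with $\epsilon=1$, and Theorem \ref{thm:ball} applies for every $t>-1$. Here $\|\psi_1\|_1=(t+1)^{-2}=B(1,t+1)^2$, so $a_{1,t}=\frac1{2\pi i}$. Also $c_t=\frac{t+1}{\pi}$, and Lemma \ref{lem:J}(3) gives $\frac1{16}c_t^2\psi_2=\varrho_t$. Thus \eqref{eq:final} is the stated formula, and its last term is $O(1/t)$.
\end{proof}

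\begin{rem}
On $\mathbb{B}_2$, Theorem \ref{thm:ball} covers every weight $t>-1$, whereas \cite[Theorem 1.2]{TWZ} requires $t>1$. In particular, any two symbols satisfying Condition 1 have a trace class semicommutator on the unweighted Bergman space of $\mathbb{B}_2$.
\end{rem}

\end{document}
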